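\documentclass[11pt]{amsart}
\usepackage[top=1.2in, bottom=1.3in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsfonts, amssymb, amsmath}
\numberwithin{equation}{section}
\def \R {\mathbb{R}}
\def \vol {{\rm vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Extremal sections of the regular simplex]{Extremal sections of the regular $n$-simplex at every distance from the centroid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Volume, non-central section, simplex}
\subjclass[2020]{Primary: 52A38, 52A40. Secondary: 52A20}

\begin{abstract}
We find the largest hyperplane sections of the regular $n$-simplex at a given distance $t$ from the centroid, for all $n\ge 2$ and all $t$. They are parallel to a facet exactly if $t$ is at least a threshold $t_1\sim 2.6363/n$; this was known for $t>\sqrt{\frac{n-2}{3(n+1)}}$, $n\ge5$. As $t$ decreases further, the maximal normal vector points successively to the centroid of an edge, of a triangle, and so on up to an $(n-2)$-face. Then it turns in an explicit one-parameter family. The minimal sections are determined as well.
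\end{abstract}

\maketitle

\section{Introduction}

Since Ball's theorem on the cube \cite{B}, the extremal central sections of many classical convex bodies have been identified, see the survey of Nayar and Tkocz \cite{NT}. For the regular simplex, the largest central sections are due to Webb \cite{W}. The smallest ones were found recently by Ambrus and G\'argy\'an \cite{AG}, after an asymptotically sharp bound of Tang \cite{T}.

At a prescribed distance $t>0$ from the centroid, the known results mostly concern hyperplanes which cut off few vertices, as in Moody, Stone, Zach and Zvavitch \cite{MSZZ} for the cube and Liu and Tkocz \cite{LT} for the cross-polytope. For the $n$-simplex of side-length $\sqrt2$, K\"onig \cite{Ko1,Ko2} proved that the maximal sections are parallel to a facet if $n\ge5$ and $t>\sqrt{\frac{n-2}{3(n+1)}}$. He also treated the corresponding range for $n=4$, and all $t$ for $n=2,3$. At the other end, Brazitikos and Pandis \cite{BP} settled the case $t<\frac1{\sqrt{(n+1)(2n+1)}}$. For large $n$, this left open the distances between about $\frac1{\sqrt2\,n}$ and $\frac1{\sqrt3}$. We solve the problem for all $n$ and $t$.

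We use the notation of \cite{Ko2}. Let $\Delta^n=\{x\in\R^{n+1}\mid x_j\ge0,\ \sum x_j=1\}$. A {\it direction} is a vector $a\in\R^{n+1}$ with $\sum a_j=0$ and $\sum a_j^2=1$. Vectors which differ by a permutation of the coordinates are identified. For $t\ge0$,
$$A(a,t):=\vol_{n-1}\{x\in\Delta^n\mid\langle a,x\rangle=t\}$$
is the volume of a section at distance $t$ from the centroid. We write $x^{\times k}$ for $k$ coordinates equal to $x$. For $1\le k\le n$, the direction towards the centroid of a face with $k$ vertices is
$$a^{(k)}:=\big(d_k^{\times k},(-d_{n+1-k})^{\times(n+1-k)}\big),\qquad d_k:=\sqrt{\tfrac{n+1-k}{k(n+1)}}\ .$$
The circumradius of $\Delta^n$ is $d_1$, and the inradius is $r_n:=d_n=\frac1{\sqrt{n(n+1)}}$. By \cite[Proposition 2.2]{Ko2}, $A_k(t):=A(a^{(k)},t)$ vanishes for $t>d_k$, and for $0\le t<d_k$
\begin{equation}\label{Ak}
A_k(t)=\frac{\sqrt{n+1}}{(n-1)!}\binom{n-1}{k-1}\Big(\frac{k(n+1-k)}{n+1}\Big)^{n/2}(t+d_{n+1-k})^{k-1}(d_k-t)^{n-k}.
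\end{equation}
For $0\le\alpha\le d_{n-1}=\sqrt{2/(n^2-1)}$ we also need the directions
$$a^{[\alpha]}:=\big(\alpha^{\times(n-1)},\beta_+,\beta_-\big),\qquad \beta_\pm:=\tfrac12\Big(-(n-1)\alpha\pm\sqrt{2-(n^2-1)\alpha^2}\Big).$$

The thresholds are defined as follows. Put $t_0:=d_1$. For $1\le k\le n-2$, let $t_k$ be the solution of $A_k(t)=A_{k+1}(t)$ in $(r_n,d_{k+1})$; it exists and is unique by Proposition \ref{order}. Finally, let $\gamma_n$ be the smallest positive zero of
$$G(\gamma):=1-3(n-1)\gamma+3\tbinom{n-1}2\gamma^2-\tbinom{n-1}3\gamma^3,\quad\text{and}\quad t_{n-1}:=\frac{2-(n-1)\gamma_n}{(1+\gamma_n)\sqrt{2(n^2-1)}}\ .$$
Our main result is

\begin{theorem}\label{main}
Let $n\ge2$. Then $r_n<t_{n-1}<\dots<t_1<t_0$, and the following holds. \\
i) If $1\le k\le n-1$ and $t_k\le t\le t_{k-1}$, then $A(a,t)\le A(a^{(k)},t)$ for all directions $a$. For $t_{n-1}\le t<t_0$, the only maximal directions are the $a^{(k)}$ with $t\in[t_k,t_{k-1}]$. \\
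ii) If $r_n<t<t_{n-1}$, the only maximal direction is $a^{[\alpha]}$, where $\alpha\in(t,d_{n-1})$ is the unique maximum point of
$$A(a^{[\alpha]},t)=\frac{\sqrt{n+1}}{(n-1)!}\ \frac1{\beta_+-\beta_-}\left[\Big(\frac{t-\beta_-}{\alpha-\beta_-}\Big)^{n-1}-\Big(\frac{t-\beta_+}{\alpha-\beta_+}\Big)^{n-1}\right].$$
\end{theorem}

Thus, for $t>r_n$, the section orthogonal to $a^{(1)}$, which is parallel to a facet, is maximal if and only if $t\ge t_1$. The crossing point of $A_1$ and $A_2$ was computed in \cite{Ko2}. One has $t_1\simeq0.4357,\ 0.3877,\ 0.3426$ for $n=3,4,5$, and $nt_1\to c\simeq2.6363$, where $2(\sqrt2+c)=\exp(1+(\sqrt2-1)c)$. So the lower end of the range in \cite[Theorem 1.1]{Ko2}, which tends to $1/\sqrt3$, is replaced by the optimal one, which is of order $1/n$. The remaining distances are covered by

\begin{proposition}\label{small}
Let $n\ge2$ and $0\le t\le r_n$. Then for all directions $a$
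$$A(a,t)\le\frac{\sqrt{n+1}}{(n-1)!}\ \frac1{\sqrt{2-(n^2-1)t^2}}\ ,$$
with equality only for $a=a^{[t]}$, whose section contains at least $n-1$ vertices.
\end{proposition}

For $t>r_n$ the minimum of $A(\cdot,t)$ is zero. For smaller $t$ we extend the case $t=0$ of \cite{AG}, which is used in the proof.

\begin{proposition}\label{min}
Let $n\ge2$ and $0<t\le r_n$. Then $A(a,t)\ge A(a^{(1)},t)$ for all directions $a$, with equality only for $a=a^{(1)}$.
\end{proposition}

For $n=2,3$ these results reduce to \cite[Propositions 1.2 and 1.3]{Ko2}.

In chapter 2 we compare the numbers $A_k(t)$ with each other. Chapter 3 shows that a local maximum with $t>r_n$ is some $a^{(k)}$ or some $a^{[\alpha]}$. Theorem \ref{main} follows in chapter 4, and the two propositions in chapter 5.

Several ingredients have predecessors. Brazitikos and Pandis \cite{BP} computed the second variation by partial integration in the Fourier formula. For $t=0$, Ambrus and G\'argy\'an \cite{AG} showed by a different argument that critical directions have at most three distinct non-zero coordinates, and they studied the resulting curves by a second order differential equation. The comparison with two-sided exponential densities in chapter 5 is in the spirit of Melbourne, Roysdon, Tang and Tkocz \cite{MRTT}.

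\section{Volume formulas and the directions $a^{(k)}$}

Let $N:=n+1$. For $b\in\R^N$ with at least two non-zero coordinates, put
$$F(b):=\frac1{2\pi}\int_\R\prod_{j=1}^N\frac1{1+ib_js}\,ds\ .$$
This is the density at $0$ of $\sum b_jE_j$, where the $E_j$ are independent standard exponential variables. The function $F$ is continuous, even and homogeneous of degree $-1$. It is positive if and only if $b$ has coordinates of both signs. By Webb \cite{W} and Dirksen \cite{D}, with $b_j:=t-a_j$,
\begin{equation}\label{vol}
A(a,t)=\frac{\sqrt{n+1}}{(n-1)!}\,F(b),\qquad F(b)=\sum_{b_j>0}\frac{b_j^{\,n-1}}{\prod_{i\ne j}(b_j-b_i)}\ ,
\end{equation}
the second formula holding if the positive coordinates are distinct. It gives the expression in Theorem \ref{main} ii).

We denote the power sums of $b$ by $p_i$ and its elementary symmetric functions by $e_i$. For $b_j=t-a_j$ we have
\begin{equation}\label{pe}
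e_1=p_1=Nt,\qquad p_2=1+Nt^2,\qquad 2e_2=n(n+1)t^2-1 .
\end{equation}
Hence $t>r_n$ means $e_2>0$, and the scale invariant quantity $p_1^2/p_2$ is strictly increasing in $t$.

\begin{proposition}\label{order}
Let $1\le k\le n-2$. There is $t_k\in(r_n,d_{k+1})$ such that $A_k<A_{k+1}$ on $[r_n,t_k)$ and $A_k>A_{k+1}$ on $(t_k,d_k)$. Moreover, $t_{n-2}<\dots<t_1$.
\end{proposition}

\begin{proof}
We regard $k\in[1,n]$ in \eqref{Ak} as a real variable. Let $p=k/N$, $q=1-p$ and $g=(q-p)/\sqrt{pq}$. Then $g$ is decreasing in $k$, $|g|\le\sqrt n$ and $g^2+4=1/(pq)$. Let $h=t\sqrt N$ and $R(x)=1+gx-x^2$. Then $t=r_n$ corresponds to $h_0:=1/\sqrt n$, and $t<d_k$ to $R(h)>0$.

Write $\Gamma(x)=\sqrt{2\pi}\,x^{x-1/2}e^{-x+J(x)}$ and $m(g)=J(k)+J(N-k)$. Up to a factor depending only on $n$, \eqref{Ak} equals $(1+h\sqrt{q/p})^{k-1}(1-h\sqrt{p/q})^{N-k-1}e^{-m}$. Its logarithm is
$$\ell(g,h)=-N\int_0^h\frac{x\,dx}{R(x)}-\ln R(h)-m(g).$$
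The function $v(x)=x/R(x)$ has the derivative $(1+x^2)/R^2>0$. Therefore
\begin{equation}\label{lg}
\ell_g=\int_0^h\frac{nx^2-1}{R^2}\,dx-m',\qquad \ell_{gg}=-2\int_0^h\frac{nx^2-1}{R^2}\,v\,dx-m''.
\end{equation}

i) The classical bounds $\frac1{6x^3}-\frac1{30x^5}<J''(x)<\frac1{6x^3}$, see e.g. \cite{A}, give $\frac2{15x^3}<J''(x)<\frac1{6x^3}$ for $x\ge1$. We have $k'=dk/dg=-2N(pq)^{3/2}$ and $k''/k'=-3gpq$. Hence $m'=2N(pq)^{3/2}\int_k^{N-k}J''$ has the sign of $g$, and $|m'|\le\frac{|g|}{6N}\le\frac{h_0}6$. Further,
$$m''=k'^2\big(J''(k)+J''(N-k)\big)-3gpq\,m'\ge\frac{8(1-3pq)}{15N}-\frac{1-4pq}{2N}>0 .$$

ii) By \eqref{lg}, $\ell_g$ is strictly increasing in $h\ge h_0$. Also $\ell_g(g,h_0)<0$. This is clear for $g\ge0$. For $g<0$ we have $R\le1$, so that $\ell_g(g,h_0)\le-\frac23h_0+\frac16h_0$. Thus $A_k/A_{k+1}$ is strictly increasing on $[r_n,d_{k+1})$ and less than $1$ at $r_n$. It tends to infinity as $t\to d_{k+1}$. This yields $t_k$.

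iii) Let $h\ge h_0$ and $v_0=v(h_0)$. Then
$$\ell_{gg}+2v_0\ell_g=-2\int_0^h\frac{(nx^2-1)(v-v_0)}{R^2}\,dx-m''-2v_0m' .$$
The integrand is non-negative, so this is negative for $g\ge0$. For $g<0$ and $x\le h_0$ we have $R\le1$ and $v\le v_0x/h_0$. The integral is then at least $\frac5{12}v_0h_0>v_0|m'|$, and the expression is negative again. Hence $\ell_{gg}<0$ at every zero of $\ell_g$, so $\ell(\cdot,h)$ has at most one critical point.

Now let $k\le n-3$. If $t_k<d_{k+2}$, then $A_k(t_k)=A_{k+1}(t_k)$ implies $A_{k+1}(t_k)>A_{k+2}(t_k)$, that is, $t_k>t_{k+1}$. If $t_k\ge d_{k+2}$, this is obvious.
\end{proof}

\section{Prerequisites}

Critical points and local maxima of $F$ always refer to the sphere on which $p_1$ and $p_2$ are fixed. We put
$$V:=\sum_{i<j}(b_i-b_j)^2=Np_2-p_1^2,\qquad \theta:=-e_3,\qquad \rho:=\theta/e_2\quad(\text{if }e_2>0),$$
\begin{equation}\label{D}
D:=p_2^2-p_1p_3=-\sum_{i<j}b_ib_j(b_i-b_j)^2=4e_2^2-e_1^2e_2+3e_1\theta .
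\end{equation}
If the coordinates of $b$ take three values $x>u>-y$, we write
$$P:=x-u,\qquad Q:=u+y,\qquad S:=x+y,\qquad T:=\rho D-Vxuy .$$
The first result describes the local maxima.

\begin{proposition}\label{shape}
Let $b$ be a local maximum of $F$ with $e_2>0$ and $F(b)>0$. \\
(a) If $b$ takes two values and the positive one, $x$, is repeated, then $\rho\le x$. \\
(b) If $b$ takes more than two values, then, possibly after replacing $b$ by $-b$,
\begin{equation}\label{form}
b=\big(x^{\times l},u,(-y)^{\times k}\big),\qquad x>u>0,\quad y>0,\quad k,l\ge1,\quad k+l=n,
\end{equation}
and $\rho>0$, $D>0$, $T\le0$.
\end{proposition}

For the proof we need two lemmas. We often use the identity
\begin{equation}\label{id}
e_1e_2-3e_3=\sum_jb_j^2(e_1-b_j).
\end{equation}
If $e_1>0$ and $e_2>0$, then $e_1>\sqrt{p_2}\ge|b_j|$.

\begin{lemma}\label{elem}
Let $e_1>0$. \\
(a) If $b=(c,(-y)^{\times k})$ with $y>0$, where $c$ consists of at least two positive numbers, and $e_3\le0$, then $ky\ge e_3(c)/e_2(c)$. \\
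(b) If $e_2>0$, $\rho\le1$ and $\max b_j=1$ is attained at least three times, then $e_1>2$ and $p_1^2/p_2>\frac75$.
\end{lemma}

\begin{proof}
(a) We have $e_3=e_3(c)-ky\,e_2(c)+\binom k2y^2\big(e_1(c)-\frac{k-2}3y\big)$, and the last term is non-negative.

(b) By \eqref{id}, $e_2(e_1+3)\ge(e_1-1)p_2$, that is, $e_1^2(e_1+3)\ge p_2(3e_1+1)$. Since $p_2\ge3$, this forces $e_1>2$. Then $e_1^2/p_2\ge\frac{3e_1+1}{e_1+3}>\frac75$.
\end{proof}

Suppose that $b$ has $\nu\ge3$ non-zero coordinates. Let
$$\langle h\rangle:=\frac1{2\pi}\int_\R h(-is)\prod_j\frac1{1+ib_js}\,ds,\qquad \phi(v):=\Big\langle\frac z{1-vz}\Big\rangle ,$$
where $z$ is the variable of $h$. Divided differences are denoted by square brackets, so that $\phi[v,v']=\langle z^2/((1-vz)(1-v'z))\rangle$. By dominated convergence, $\phi$ is smooth for $v\ne0$, and $F$ is $C^1$ near $b$ with $\partial_jF=\phi(b_j)$. If $\nu\ge4$ or no coordinate vanishes, then $F$ is $C^2$ near $b$ with $\partial_i\partial_jF=(1+\delta_{ij})\phi[b_i,b_j]$.

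Partial integration gives $\langle h'+h\sum_jb_j/(1-b_jz)\rangle=0$. We take $h=z$, $h=1$ and $h=z^2/(1-vz)$ and find
\begin{equation}\label{euler}
\sum_jb_j\phi(b_j)=-F,\qquad\sum_jb_j^2\phi(b_j)=-p_1F,\qquad L\phi=0,
\end{equation}
where
$$L\phi(v):=v\phi'(v)+2\phi(v)+\sum_jb_j\phi[v,b_j],$$
and terms with a vanishing factor $v$ or $b_j$ are omitted.

\begin{lemma}\label{crit}
Let $b$ be a critical point with $\nu\ge3$, $F(b)>0$ and $(e_2,e_3)\ne(0,0)$. Let $\lambda,\mu$ be the Lagrange multipliers, so that $\psi(v):=\phi(v)-\lambda-\mu v$ vanishes at all $b_j$. Then $D\ne0$ and $\mu=2e_2F/D$. With $\Lambda(v):=6F(e_2v+e_3)/D$ we have: \\
(a) $\Lambda$ changes sign between any two distinct values of $b$ of the same sign. \\
(b) If $u\ne0$ is a value of multiplicity $m_u$, then $(m_u+1)\,u\,\psi'(u)=-\Lambda(u)$. \\
(c) If $0$ is a value, then $e_3=0$. If also $\nu\ge4$, then $\psi'(0)=3\mu/(\nu-3)$.
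\end{lemma}

\begin{proof}
By \eqref{euler}, $\lambda p_1+\mu p_2=-F$ and $\lambda p_2+\mu p_3=-p_1F$. Hence $\mu D=2e_2F$ and $(2\lambda+\mu p_1)D=6e_3F$. Therefore $D\ne0$ and
$$L\psi(v)=-(2\lambda+\mu p_1+3\mu v)=-\Lambda(v).$$
Taking $v=u$ and $v=0$ gives (b) and the first part of (c). For $v\ne0$, the same equation reads
$$\Big(\psi(v)\,v^{2-N}\prod_j(v-b_j)\Big)'=-\Lambda(v)\,v^{1-N}\prod_j(v-b_j).$$
Integration between neighbouring values gives (a). Finally, $h=z^3$ yields $(3-\nu)\phi'(0)+\sum_{b_j\ne0}\phi[0,b_j]=0$, where $\phi[0,b_j]=\mu$ if $0$ is a value.
\end{proof}

\begin{proof}[Proof of Proposition \ref{shape}]
The assumptions imply $\nu\ge3$, so Lemma \ref{crit} applies, with $\Lambda(v)=3\mu(v-\rho)$. If $F$ is $C^2$ near $b$, the second variation in a tangent direction $\xi$ is
\begin{equation}\label{hess}
\sum_u\psi'(u)\Big(\sum_{b_j=u}\xi_j^2+\Big(\sum_{b_j=u}\xi_j\Big)^2\Big),
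\end{equation}
since $\phi[b_i,b_j]=\mu$ for $b_i\ne b_j$ and $\sum\xi_j=0$. Hence $\psi'(u)\le0$ at every repeated value $u$. If $b$ takes two values, then $D>0$ by \eqref{D}, and (a) follows.

If $b$ takes three values $u_1>u_2>u_3$ with multiplicities $m_i$, let $\omega_i:=\prod_{j\ne i}(u_i-u_j)$. The vector with entries $-1/(m_i\omega_i)$ on the $i$-th block is tangent, and for it \eqref{hess} equals
\begin{equation}\label{hess3}
\sum_{i=1}^3\Big(1+\frac1{m_i}\Big)\frac{\psi'(u_i)}{\omega_i^2}\ .
\end{equation}

i) Suppose that $0$ is a value. We may assume $e_1>0$. By Lemma \ref{crit}, $\rho=0$, and the non-zero coordinates are $x^{\times l}$ and $(-y)^{\times k}$ with $x,y>0$. Since $e_3=0$, we have $\nu=k+l\ge4$. Also $D>0$, so $\mu>0$ and $\psi'(0)>0$. Thus $0$ is a simple value, and \eqref{hess3} is
$$\frac{3\mu}{(\nu-3)x^2y^2S^2}\Big(2S^2-(k+l-3)\Big(\frac{y^2}l+\frac{x^2}k\Big)\Big).$$
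We have $ky<lx$ and, by Lemma \ref{elem} (a), $(l-2)x\le3ky$. Hence the subtracted term is at most $(y^2+xy)+(x^2+3xy)<2S^2$. So \eqref{hess3} is positive, a contradiction.

ii) Thus no coordinate vanishes. By Lemma \ref{crit} (a), in case (b) there are exactly three values. After a possible change of sign they satisfy $x>\rho>u>0>-y$. By Lemma \ref{crit} (b) and \eqref{D}, the expression \eqref{hess3} equals
\begin{equation}\label{q}
-\sum_{i=1}^3\frac{\Lambda(u_i)}{m_iu_i\omega_i^2}=\frac{6e_2F}{m_1m_2m_3(PQS)^2\,xuy}\cdot\frac TD\ .
\end{equation}
If $D<0$, then $T<0$ and this is positive. Hence $D>0$ and $T\le0$. Then $\Lambda(u)<0$ and $\psi'(u)>0$, so $u$ is a simple value.
\end{proof}

Now fix $k,l$ and $p_1,p_2$ with $e_2>0$. The vectors \eqref{form} then move on an {\it arc}, which we parametrize by $\theta$. With $'=d/d\theta$ we have $u_i'=-1/(m_i\omega_i)$, that is,
\begin{equation}\label{flow}
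x'=-\frac1{lPS},\qquad u'=\frac1{PQ},\qquad y'=\frac1{kQS}\ .
\end{equation}
As $\theta$ increases, $u$ and $y$ stay positive, until the arc ends at a value $\theta_1$ where $u=x$. The second result excludes most arcs.

\begin{proposition}\label{arcs}
Let $e_1<0$ or $l\ge2$. Then no point \eqref{form} with $\rho>0$, $D>0$ and $T\le0$ is a local maximum of $F$ on its arc.
\end{proposition}

The proof combines a comparison argument with an algebraic inequality.

\begin{lemma}\label{sturm}
Let $D>0$ at $\theta_0<\theta_1$. Then $D>0$ on $[\theta_0,\theta_1]$, and at the critical points in $[\theta_0,\theta_1)$, $F''$ has the sign of $T$. If $T<0$ on $(\theta_0,\theta_1)$, then $F'(\theta_0)>0$. If $T>0$ on $(\theta_0,\theta_1)$, then $F'(\theta_0)<0$.
\end{lemma}

\begin{proof}
By \eqref{D}, $D$ is affine in $\theta$ and positive at $\theta_1$. This gives the first claim.

Let $q$ be the polynomial of degree at most $2$ which interpolates $\phi$ at $u_1,u_2,u_3$, and let $\psi=\phi-q$. By \eqref{flow},
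$$F'=-\phi[u_1,u_2,u_3]=-\Big\langle z^3\prod_i(1-u_iz)^{-1}\Big\rangle ,$$
which stays bounded as $\theta\to\theta_1$. The derivative of $\phi[u_1,u_2,u_3]$ with respect to $u_i$ is $(m_i+1)\phi[u_1,u_2,u_3,u_i]=(m_i+1)\psi'(u_i)/\omega_i$. So $F''$ is given by \eqref{hess3}. Moreover, $L\phi=0$ yields $(m_i+1)u_i\psi'(u_i)=-Lq(u_i)$.

By \eqref{euler}, $q=q_0-F'q_1$. Here $q_0$ is the affine function with $\sum b_jq_0(b_j)=-F$ and $\sum b_j^2q_0(b_j)=-p_1F$, so that $Lq_0=\Lambda$, and $q_1$ is the monic quadratic polynomial with $\sum b_jq_1(b_j)=\sum b_j^2q_1(b_j)=0$. Both exist and are unique since $D\ne0$. Hence
$$F''=\mathfrak p\,F'+\mathfrak q,\qquad \mathfrak p:=\sum_i\frac{Lq_1(u_i)}{m_iu_i\omega_i^2}\ ,$$
where $\mathfrak q$ is the expression \eqref{q}, which has the sign of $T$.

As $\theta\to\theta_1$, $q_1(v)\to(v-x)(v+y)$. Therefore $Lq_1(x)$ and $Lq_1(u)$ tend to $(l+2)xS$, and $P^2\mathfrak p$ has a positive limit. Since $|P'|=O(1/P)$, we get $\int_{\theta_0}^{\theta_1}\mathfrak p=+\infty$. Thus $F'\exp(-\int_{\theta_0}^\theta\mathfrak p)$ tends to $0$ at $\theta_1$, and its derivative has the sign of $T$. The lemma follows.
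\end{proof}

\begin{lemma}\label{cross}
Let $e_1<0$, or let $k,l\ge2$. At every point \eqref{form} with $\rho>0$, $D>0$ and $T=0$ we have $T'<0$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $x=1$ at the given point. Put
$$Y=ky,\quad w=\frac QS,\quad\bar w=\frac PS=1-w,\quad\sigma_1=\frac{uw}l,\quad\sigma_2=\frac{u\bar w}Y,\quad\sigma=\sigma_1+\sigma_2 ,$$
and $d=1+\sigma_1-\bar w\sigma$. Note that $u\le w<1$. By \eqref{D}, $D=lYS^2d$ and $Vy-D=PQ(lP+YQ)$. Hence $d>0$, and $T=0$ means
\begin{equation}\label{s}
\rho=u+sP,\qquad s:=w\sigma/d>0 .
\end{equation}
By \eqref{D} and \eqref{flow},
$$\Big(\ln\frac{\rho D}{xuy}\Big)'=\frac1\theta-\frac f{uPQ},\qquad f:=1-\sigma_1+\sigma_2-\frac{3e_1uPQ}D\ .$$
From $e_1=l+u-Y$ we get $e_1uPQ/D=(w\sigma_2+\sigma_1\sigma_2-\bar w\sigma_1)/d=(1+\sigma_1)s-\sigma_1$. Therefore
\begin{equation}\label{f}
f=\sigma+(1+\sigma_1)(1-3s).
\end{equation}
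We have to show that
\begin{equation}\label{goal}
f\theta>uPQ .
\end{equation}

i) Let $e_1<0$. Then $f>1-\sigma_1\ge P$. The vector $-b$ has positive $e_1,e_2,e_3$. Since $ky>|e_1|>\sqrt k\,y$, we have $k\ge2$. Applying \eqref{id} to $-b$ gives
$$e_2>1+u^2+ky^2\Big(1-\frac1{\sqrt k}\Big)\ge1+u^2+\frac{y^2}2\ge1+\frac{Q^2}4\ge Q .$$
Hence $\theta=\rho e_2>uQ$, and \eqref{goal} holds. \\

ii) Let $e_1>0$, $l\ge3$ and $k\ge2$. The vector $(b,u)$ has $e_3(b,u)=(u-\rho)e_2<0$. By Newton's inequality, $e_3/e_2$ increases if a positive coordinate is appended to a positive vector. So Lemma \ref{elem} (a) gives
$$Y\ge\frac{e_3(1,1,1,u,u)}{e_2(1,1,1,u,u)}=\frac{1+6u+3u^2}{3+6u+u^2}\ge\frac{1+2u}3\ .$$
Hence $\sigma_1\le w^2/3$ and $\sigma_2\le3w\bar w/(1+2w)$, so that
$$7w\sigma_1+(3+7w)\sigma_2\le\tfrac73w^3+10w(1-w)<3 .$$
The middle term has its maximum $2.91\ldots$ on $[0,1]$ at $w=(10-\sqrt{30})/7$. The inequality between the outer terms says that $s<\frac3{10}$. Since $\sigma=s(1+\sigma_1)/(w+s\bar w)\ge s(1+\sigma_1)$, we get $f\ge1-2s$ from \eqref{f}.

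By Lemma \ref{elem} (b), $e_1>2$. Then \eqref{id} yields
$$e_2\ge\frac{(3+u^2)(e_1-1)+2y^2e_1}{e_1+3\rho}\ge\frac{3+u^2+4y^2}{2+3\rho}\ge\frac{(5-2u)Q}{2+3\rho}\ .$$
In the last step, the difference of the numerators is a quadratic in $y$ with discriminant $-23+60u-44u^2<0$. It remains to see that
$$(1-2s)(5-2u)\rho-uP(2+3\rho)>0,\qquad\rho=u+sP,\quad0\le s\le\tfrac3{10}.$$
The left side is concave in $s$. At $s=0$ it equals $3u(1-u+u^2)$. At $s=\frac3{10}$ it equals $\frac1{50}(30-87u+12u^2+105u^3)$, which is positive because $u^2\ge u-\frac14$ and $u^3\ge\frac34u-\frac14$. \\

iii) From now on let $e_1>0$, $l=2$ and $k\ge2$, so that $y\le Y/2$. Put
$$\eta=\frac uY-\frac{1+Q}2,\qquad H=1+u-Y=e_1-1>0,\qquad M=\frac{(Y+y)(Y+2y)}6\ .$$
Then $Y<2$, $M\ge Yy$ and $M\ge Y^2/6$. We have
\begin{align*}
e_2&=1+2u-(2+u)Y+\tfrac12Y(Y-y),\\
\theta&=-u+(1+2u)Y-\tfrac12(2+u)Y(Y-y)+\tfrac16Y(Y-y)(Y-2y).
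\end{align*}
Using also $sPe_2=\theta-ue_2$, one checks by expansion that
\begin{equation}\label{eta}
e_2=H\Big(1-\frac Y2\Big)+\eta Y,\qquad sPe_2=Y(M-2\eta H),\qquad\sigma=\frac12+\bar w\eta,
\end{equation}
\begin{equation}\label{xi}
3s-1=\frac{\bar w\,\xi}{2d},\qquad\xi:=2\eta(1+2w)+Q-1 .
\end{equation}

Suppose first that $\eta\le0$, that is, $u\le u_0:=Y(1+y)/(2-Y)$. Then $\sigma\le\frac12$ and $s\le\frac w{1+w}\le\frac12$. By \eqref{eta},
$$2YM\le PH(1-Y/2).$$
If $Y\ge1$, the left side is at least $\frac13$ and the right side is at most $Pu/2\le\frac18$. Hence $Y<1$. If $Q\ge1$, then $y\ge P$, and we get $2Y^2<(2-Y)^2/2$. This gives $Y<\frac23$, $y<\frac13$ and $u\le u_0<\frac23$, a contradiction. Hence $Q<1$, and $\xi\le2\eta+Q-1<0$. Since $d\le1+\sigma_1$, \eqref{f} and \eqref{xi} yield
$$f\ge\tfrac12+\tfrac12\bar w(1-Q)>\tfrac12 .$$
Next,
$$2\theta-Q\ge2Y-y-2Y(Y-y)-u\big(3-4Y+Y(Y-y)\big).$$
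The right side is affine in $u$ and non-negative at $u=0$. At $u=u_0$ it equals
$$\frac{(Y-2y)(1-Y)^2-yY(2-5Y+Y^2-Yy)}{2-Y}\ge-yY(1-2Y).$$
If $Y\ge\frac12$, we conclude that $\theta\ge Q/2$. If $Y\le\frac12$, we conclude that $\theta\ge\frac7{16}Q$. In this case $y\le\frac14$, $u\le\frac5{12}$, $Q\le\frac23$ and $\bar w\ge\frac7{15}$, so that $f\ge\frac{26}{45}>\frac47$. In both cases $f\theta>Q/4\ge uPQ$. \\

iv) It remains to treat $\eta>0$. Then $Y<2u/(1+Q)<1$ and $y(1+Q)<u$. The latter implies $y<\frac{1+2u}7$, because $\frac{1+2u}7\big(1+u+\frac{1+2u}7\big)-u=\frac2{49}(3u-2)^2$. By \eqref{eta},
$$e_2\ge H\Big(1-\frac Y2\Big)\ge\frac S2\Big(1+\frac{P^2-y^2}{(1+Q)^2}\Big).$$
Since $\sigma>\frac12$, we have $s\ge\frac Q{S+Q(1+u)}\ge\frac yS$. The second inequality holds because $yQ(1+u)\le yS(1+Q)<uS$. Hence $\rho\ge u+Py/S=w$. As $\frac y{1+Q}\le\frac{1+2u}{8+9u}\le\frac3{17}$, we obtain
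\begin{equation}\label{theta}
\theta\ge\tfrac12Q\quad\text{if }Q\le1,\qquad\qquad\theta\ge\tfrac{140}{289}Q\quad\text{in general}.
\end{equation}
If $\xi\le0$, then $Q<1$ and $f\ge\sigma>\frac12$, and \eqref{goal} follows. So let $\xi>0$, that is, $s>\frac13$.

We first bound $\eta$. Since $u>u_0$, we have $uH\ge u_0(1+u_0-Y)$, and thus
$$\frac M{uH}\le\frac{(2-Y)^2}{6Y}\cdot\frac{Y+y}{1+y}\cdot\frac{Y+2y}{2-2Y+Y^2+Yy}\le\frac{Y(2-Y)^2}{4-2Y+Y^2+\frac32Y^3}\le\frac9{25}\ .$$
Here the middle expression is increasing in $y\le Y/2$. The last step is the inequality $36-118Y+109Y^2-\frac{23}2Y^3\ge0$, which follows from $Y^3\le Y^2$ and $118^2<4\cdot36\cdot97.5$. Inserting $s>\frac13$ and $e_2/Y\ge H(\frac1Y-\frac12)\ge\frac{HS}{2u}$ into the second identity of \eqref{eta} gives
\begin{equation}\label{etab}
\eta\le\frac{9u}{50}-\frac{PS}{12u}\ .
\end{equation}
For $u\le\frac12$ we would get $\eta<0.007$ and $Q<\frac{11}{14}$, hence $\xi<0$. So $u>\frac12$. Then $\bar w<\frac12$, $\sigma\le\frac12+\frac9{50}uP\le0.545$ and $1+\sigma_1\ge\frac98$. Therefore $d\ge\frac34(1+\sigma_1)$.

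Let $C\le\frac{29}3$ be an upper bound for $1+8w$. By \eqref{f}, \eqref{xi} and \eqref{etab},
\begin{equation}\label{def}
\frac12-f\le\bar w\Big(\frac23\xi-\eta\Big)\le\frac P3\Big[\,2-\frac{2(2-u)}S+C\Big(\frac{9u}{50S}-\frac P{12u}\Big)\Big].
\end{equation}
The bracket is increasing in $S$, so $S$ may be replaced by an upper bound.

If $u\le\frac23$, then $S\le\frac43$, $Q\le1$ and $w\le\frac34$, so we take $C=7$. Using $\frac P{12u}\ge\frac P8$, the bracket is at most $3.32u-1.875\le\frac{10}3u-\frac{15}8$. By \eqref{theta},
$$\frac12-f+\frac{uPQ}\theta\le\frac{(1-u)(224u-45)}{72}\le\frac{179^2}{896\cdot72}<\frac12\ .$$

If $u=\frac23+z$ with $0<z<\frac13$, then $S\le\frac43+\frac27z$ and $\bar w\ge\frac14-z$, so we take $C=7+8z$. Using $\frac P{12u}\ge\frac1{24}-\frac3{16}z$, the bracket is at most $2z+(7+8z)(\frac1{20}+\frac z3)\le\frac7{20}+6z$. By \eqref{theta},
$$\frac12-f+\frac{uPQ}\theta\le P\Big(\frac7{60}+2z+\frac{289}{140}u\Big)<\Big(\frac13-z\Big)\Big(\frac32+\frac92z\Big)<\frac12\ .$$
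In both cases \eqref{goal} holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arcs}]
Let $\theta_0$ be the parameter of the given point. If $e_1<0$ or $k,l\ge2$, Lemma \ref{cross} shows that $T<0$ on $(\theta_0,\theta_1)$. By Lemma \ref{sturm}, $F'(\theta_0)>0$.

The remaining case is $k=1$, $l\ge2$. Then $F=y^l/(S^lQ)$, by \eqref{vol} applied to $-b$. From \eqref{flow},
$$(\ln F)'=\frac K{QS},\qquad K:=\frac ly-\frac{l+1}S-\frac2Q\ ,$$
$$QS\,K'=-\frac l{y^2}+\frac{l+1}{S^2}\Big(1-\frac Q{lP}\Big)+\frac2{Q^2}\Big(1+\frac SP\Big).$$
With $w=Q/S$, we substitute $l/y=K+((l+1)w+2)/Q$ and get
$$QS\,K'=\mathfrak r\,K+\frac{3(l+1)w^2-6lw+4(l-1)}{l(1-w)Q^2}$$
with a continuous function $\mathfrak r$. The numerator has discriminant $48-12l^2\le0$, and $w$ is strictly increasing. Hence $K>0$ to the right of any zero of $K$, and $F$ has no local maximum on the arc.
\end{proof}

The arc which is left, $l=1$ and $e_1>0$, consists of the vectors $b_j=t-a^{[\alpha]}_j$ with $t<\alpha<d_{n-1}$. Its endpoint corresponds to $a^{(n-1)}$.

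\begin{proposition}\label{last}
We have $r_n<t_{n-1}<d_{n-1}$, and $p_1^2/p_2<\frac{25}{18}$ for $t=t_{n-1}$. Let $t>r_n$, $l=1$ and $e_1>0$. \\
(a) If $t\ge t_{n-1}$, $F$ has no critical point with $D>0$ on the arc. \\
(b) If $t<t_{n-1}$, there is at most one such point, and $F'<0$ near $\theta_1$.
\end{proposition}

\begin{proof}
i) Here $k=n-1$. The endpoint is a multiple of $b=(1,1,(-\gamma)^{\times k})$, where
$$t=\frac{2-k\gamma}{(1+\gamma)\sqrt{2(n^2-1)}}\ .$$
As $\gamma$ increases from $0$, $t$ decreases from $d_{n-1}$ and reaches $r_n$ at some $\gamma^*$. We have $G(\gamma)=e_3(b,1)=e_2+e_3$. For $\gamma\le\gamma^*$,
$$G'(\gamma)=-k\,e_2\big(1^{\times3},(-\gamma)^{\times(k-1)}\big)=-k\big(e_2+(1+\gamma)(e_1+\gamma)\big)<0 .$$
Further, $G(0)=1$, and $G(\gamma^*)=e_3<0$ by \eqref{id}. Hence $\gamma_n$ is the only zero of $G$ in $(0,\gamma^*)$, and $r_n<t_{n-1}<d_{n-1}$. By Lemma \ref{elem} (a), applied to $(b,1)$, we have $k\gamma_n\ge\frac13$. So $p_1^2/p_2<\frac12(\frac53)^2=\frac{25}{18}$ for $t=t_{n-1}$.

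At the endpoint, $D=Vxy$ and $T=D(\rho-x)$. Thus $T(\theta_1)>0$ if and only if $G(\gamma)<0$, that is, $t<t_{n-1}$.

ii) Now scale the arc so that $e_1=1$, and write $e=e_2$ and $K_j=\binom{k+j-1}j$. Comparing coefficients in $(1+xz)(1+uz)=(1+z+ez^2-\theta z^3+\cdots)(1-yz)^{-k}$ gives
$$x+u=1+ky,\qquad xu=e+ky+K_2y^2,\qquad\theta=eky+K_2y^2+K_3y^3 .$$
Since $4xu\le(x+u)^2$, we have $e<\frac14$. Moreover, $D=4e^2-e+3\theta$ and $V=k+1-2(k+2)e$. Hence $eT/y=\theta D/y-eVxu$ is a polynomial in $y$. Its coefficients of $1$ and $y^2$ are
$$e^2\big((6k+4)e-(2k+1)\big)<0,\qquad\tfrac13eK_2\big(10(k+2)e+14k-5\big)>0,$$
and the higher coefficients are positive. By Descartes' rule it has exactly one positive zero $y^*$. Thus $T<0$ for $y<y^*$ and $T>0$ for $y>y^*$. Recall that $y$ increases with $\theta$.

If $t\ge t_{n-1}$, then $T<0$ for all $\theta<\theta_1$, and Lemma \ref{sturm} gives (a). Let $t<t_{n-1}$. The points with $D>0$ form an interval ending at $\theta_1$. On it, by Lemma \ref{sturm}, $F'<0$ for $y\ge y^*$, and $F''<0$ at every critical point with $y<y^*$. This proves (b).
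\end{proof}

\section{Proof of Theorem 1.1}

\begin{proof}
Let $r_n<t<t_0$. By \eqref{pe}, $e_1>0$ and $e_2>0$ for all vectors $b_j=t-a_j$. Hence $A(\cdot,t)$ is continuous, and its maximum is positive.

i) Let $a$ be a maximal direction. If $a$ takes two values, then $a=a^{(k)}$ with $k\le n-1$, since $A_n(t)=0$. Otherwise, by Propositions \ref{shape} and \ref{arcs}, $b$ is a critical point with $D>0$ on the arc with $l=1$ and $e_1>0$. By Proposition \ref{last}, this can only happen for $t<t_{n-1}$, and for at most one direction $a^{[\alpha]}$.

ii) We show that $t_{n-1}<t_{n-2}$ if $n\ge3$. Suppose not, and let $t=t_{n-1}$. Then $A_{n-2}(t)\ge A_{n-1}(t)$ by Proposition \ref{order}. So, by i), some $a^{(k)}$ with $k\le n-2$ is maximal. The positive value $x$ of the corresponding $b$ has multiplicity $n+1-k\ge3$, and $\rho\le x$ by Proposition \ref{shape} (a). After scaling, Lemma \ref{elem} (b) gives $p_1^2/p_2>\frac75>\frac{25}{18}$. This contradicts Proposition \ref{last}. Together with Proposition \ref{order} we get $r_n<t_{n-1}<\dots<t_1<t_0$.

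iii) Let $t\ge t_{n-1}$. By i), every maximal direction is some $a^{(k)}$. By Proposition \ref{order}, $A_k(t)$ is the largest of the numbers $A_1(t),\dots,A_{n-1}(t)$ if and only if $t_k\le t\le t_{k-1}$. For $t=t_0$ all sections have volume zero. This proves part i) of the theorem.

iv) Let $r_n<t<t_{n-1}$. By ii) and Proposition \ref{order}, $A_k(t)<A_{n-1}(t)$ for all $k<n-1$. By Proposition \ref{last} (b), $a^{(n-1)}$ is not maximal either. So by i) there is exactly one maximal direction, and it has the form $a^{[\alpha]}$ with $t<\alpha<d_{n-1}$. This proves part ii).
\end{proof}

\section{Distances up to the inradius}

\begin{proof}[Proof of Proposition \ref{small}]
Let $b_j=t-a_j$. If $b$ has only one non-zero coordinate, then $t=r_n$, $a=a^{[r_n]}$, and the section is a facet. Its volume $\sqrt n/(n-1)!$ equals the stated bound. Otherwise, let $f$ be the density of $\sum b_jE_j$. It is log-concave and continuous, with mean $p_1$ and variance $p_2$.

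Since $e_1\ge0\ge e_2$, there are $\alpha>0$ and $\beta\ge0$ with $\alpha-\beta=e_1$ and $\alpha\beta=-e_2$. The density $g$ of $\alpha E_1-\beta E_2$ has the same mean and variance as $f$, and by \eqref{pe}
$$g(0)=\frac1{\alpha+\beta}=\frac1{\sqrt{2-(n^2-1)t^2}}\ .$$
If $\beta=0$, $g(0)$ denotes the limit from the right.

Suppose that $f(0)\ge g(0)$. On each half-line, $\ln g$ is affine or $g$ vanishes. Hence there are $-\infty\le x_-\le0\le x_+\le\infty$ such that $f\ge g$ on $(x_-,x_+)$ and $f\le g$ outside $[x_-,x_+]$. The function $(x-x_-)(x_+-x)(f-g)$, in which a factor with an infinite endpoint is omitted, is non-negative and has integral zero. Thus $f=g$. Comparing Laplace transforms, $b=(\alpha,-\beta,0,\dots,0)$, that is, $a=a^{[t]}$. For this direction equality holds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{min}]
i) Let $t=r_n$, so that $e_2=0$. We study the scale invariant quantity $p_1F$. For $a^{(1)}$ it equals $(\frac{n-1}{n+1})^{n-1}\le\frac13$. It is continuous except at the facet direction $a^{(n)}$, where its value is $1$.

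Near $a^{(n)}$ we scale $b$ to $(\varepsilon,1)$ with $\varepsilon\in\R^n$, $\varepsilon\to0$. Then $F(b)=\mathbb E\,e^W1_{\{W\le0\}}$, where $W=\sum\varepsilon_jE_j$. The condition $e_2=0$ gives $\sum\varepsilon_j=O(|\varepsilon|^2)$. So every limit point of $p_1F$ has the form $\mathbb P(\sum\zeta_jE_j<0)$ with $\zeta\ne0$ and $\sum\zeta_j=0$. This is the fraction of the volume of a simplex which lies on one side of a hyperplane through its centroid. By Gr\"unbaum's inequality \cite{G}, it is at least $1/e>\frac13$.

Hence the minimum of $A(\cdot,r_n)$ is attained, and not at $a^{(n)}$. At a minimum point, $\nu\ge3$ and $F>0$, and $e_3<0$ by \eqref{id}. The function $\Lambda$ in Lemma \ref{crit} is a non-zero constant. Therefore $b$ takes only two values, and $a=a^{(k)}$ with $k\le n-1$. By Proposition \ref{order}, $k=1$.

ii) Ambrus and G\'argy\'an \cite[Theorem 1]{AG} proved that $A(a,0)\ge A(a^{(1)},0)$ for all directions $a$. By Brunn's theorem, $A(a,\cdot)^{1/(n-1)}$ is concave on $[0,r_n]$, and by \eqref{Ak} it is affine for $a=a^{(1)}$. For $a\ne a^{(1)}$, the inequality at $t=0$ and the strict inequality at $t=r_n$ from i) therefore give $A(a,t)>A(a^{(1)},t)$ for all $0<t\le r_n$.
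\end{proof}

\end{document}
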